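# Exact Many-Body Echo for All Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing echoes for a Bose condensate with modulated interaction are tuned to one quasi-particle energy. We show that in a periodic box all Bogoliubov modes can be returned to the vacuum exactly and simultaneously, after a drive of any strength, using only the interaction as a control. The protocol consists of weak pulses, one per Talbot time, and their number does not grow with the box. We also prove that the finite size is essential. In infinite volume, no modulation suppresses the occupation by more than a factor of 9.5 on average over the resonance band. In a three-dimensional box of side $L$, an exact echo of a strong drive with bounded interaction needs a time of order $L^2$, which our protocol attains.

---

The spin echo is useful because one pulse refocuses every precession frequency at once [1]. Does a driven many-body system have an echo that works for all of its modes? A Bose condensate with tunable interaction is a natural place to ask. Modulating the interaction at frequency $\omega$ creates pairs of atoms with energy near $\hbar\omega/2$, and the Chicago group recovered part of them by flipping the sign of the modulation [2].

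Chen, Zhang, Zheng, Wu and Zhai [3] improved on the sign flip by pausing for half a period and then repeating the drive. Their "many-body echo" inverts the Floquet Hamiltonian through second order in the modulation strength $\gamma$, for modes at the center of the resonance. Lyu, Lv and Zhou [4] used the SU(1,1) structure (see also [5]) to obtain an exact echo for any drive and initial state, and Wang [6] extended it to two components. In both works the second step is tuned to one chosen mode. The same is true of known completions of a given drive of an oscillator [7]. For quantum fields, particle production generically vanishes only on a discrete set of modes [8]. Reflectionless backgrounds are an exception [7], but they are special profiles of infinite duration and do not undo a given drive.

In this letter we reverse all modes exactly. Let $u(t)=g(t)n_0$ be the product of the interaction strength and the condensate density. Let $T_R=mL^2/\pi\hbar$ be the Talbot time of a periodic box of side $L$. After a given drive $u_d$ we apply $K$ pulses,

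$$
u(t)=\begin{cases}u_d(t), & |t|\le T_R/2,\\ u^{(l)}(t-lT_R), & |t-lT_R|\le T_R/2,\quad l=1,\dots,K.\end{cases}\tag{1}
$$

Each pulse removes exactly $1/K$ of the squeezing of every mode. We then show that the waiting time cannot be avoided.

Several of our tools are established. Recurrences have been used to control finitely many oscillators [9]. Solving a moment problem and correcting it by a contraction is the standard route to local exact control of Schrödinger equations [10], with extensions to condensates [11] and to several states at once [12]. Our series expansion is that of the nonlinear Fourier transform [13], and our infinite-volume bound follows the idea of the Bode–Fano limit [14].

***Bogoliubov Theory.*** We set $\hbar=1$ and use the Hamiltonian of Ref. [3] for a uniform condensate,

$$
\hat H=\sum_{\mathbf k\ne0}\Big[(\epsilon_{\mathbf k}+u)\,\hat a^\dagger_{\mathbf k}\hat a_{\mathbf k}+\frac u2\big(\hat a^\dagger_{\mathbf k}\hat a^\dagger_{-\mathbf k}+\text{h.c.}\big)\Big].\tag{2}
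$$

In the interaction picture, the pair $(\hat a_{\mathbf k},\hat a^\dagger_{-\mathbf k})$ evolves by a matrix $S$ that depends only on $\epsilon=\epsilon_{\mathbf k}=k^2/2m$:

$$
\dot S=-iu\begin{pmatrix}1&e^{2i\epsilon t}\\-e^{-2i\epsilon t}&-1\end{pmatrix}S,\qquad S=\begin{pmatrix}A&B\\B^*&A^*\end{pmatrix}.\tag{3}
$$

Initially $S=1$, and $|A|^2-|B|^2=1$ at all times. Starting from the vacuum, the final occupation is $N(\epsilon)=|B|^2$. If $B=0$, the operator $\hat a^\dagger_{\mathbf k}\hat a_{\mathbf k}$ itself is restored.

In a periodic cubic box of any dimension, each level is one of the energies $\epsilon_j=j\delta$, with $j$ an integer and $\delta=2\pi^2/mL^2$. For these energies Eq. (3) is unchanged by a time shift $P=\pi/\delta=T_R/2$.

A *drive* $u_d$ is any real, continuous, piecewise smooth function of finite duration. We write $\kappa=\max|u_d|$, and $N_d(\epsilon)$ for the occupation that the drive leaves. The drive of Ref. [3] is $\kappa\sin\omega t$ with $\kappa=\gamma\omega$.

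In Theorem 1 we take $\int u_d\,dt=0$, as holds for that drive. This is no restriction, since the echo can begin with a fixed lobe of the opposite area.

**Theorem 1.** *For every drive and every box there is a $K_0$ with the following property. For each $K\ge K_0$, there are $K$ real continuous pulses of duration $T_R$ and amplitude $O(1/K)$ after which*

$$B(\epsilon_{\mathbf k})=0\quad\text{for all }\mathbf k\ne0 .$$

*For all sufficiently large boxes, $K_0$ and the amplitude bound are independent of $L$. Given any finite set of modes, finitely many further pulses make $S=1$ on that set while keeping $B=0$ for all other modes.*

The first statement restores the vacuum and all thermal states. The last statement restores every state of the chosen modes, so it extends the guarantee of Ref. [4] from one energy to any finite number of them.

**Theorem 2.** *Let a drive be followed by any integrable modulation of finite duration. On every energy window $I$ of width $w\ge\kappa$,*

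$$
\frac1w\int_I\frac{1+N_d(\epsilon)}{1+N(\epsilon)}\,d\epsilon\le\frac{5\pi}{4}(1+\sqrt2)<9.5 .\tag{4}
$$

**Theorem 3.** *Suppose in addition that the average of $N_d$ over $I$ is at least 18. If the whole protocol lasts a time $T$, obeys $|u|\le\bar u$, and gives $B=0$ at $M$ distinct energies in $I$, then*

$$
T\ge \frac{M}{2w+\bar u}.\tag{5}
$$

***Single Pulse.*** We first show that one weak pulse can apply a prescribed squeezing to all modes. Fix a unit of time independent of $L$. For now, take the box so large that $P\ge2$ and the drive lies in $[-P,P]$. The letter $C$ denotes absolute constants.

Put $U(t)=\int_{-\infty}^tu\,dt'$ and $q=-iue^{2iU}$. Removing the diagonal part of Eq. (3) and iterating gives

$$
e^{iU(\infty)}A=1+\sum_{p=2,4,\dots}I_p,\qquad e^{iU(\infty)}B=\sum_{p=1,3,\dots}I_p,\tag{6}
$$

$$
I_p=\int_{t_1>\dots>t_p}q(t_1)q^*(t_2)q(t_3)\cdots e^{2i\epsilon s}\,d^pt\equiv\int F_p(s)e^{2i\epsilon s}ds ,
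$$

where $s=t_1-t_2+t_3-\cdots$. If $u$ lives on $[-P,P]$, the ordering confines $F_p$ to $[-P,P]$ for odd $p$ and to $[0,2P]$ for even $p$. At $\epsilon=0$ the matrix in Eq. (3) is constant. Hence a pulse of zero area has $S=1$ there.

We need norms that keep the estimates uniform in $L$. For a function $f(t)$, and for sequences $x,y$ indexed by $j\ge0$, define

$$
\|f\|^2=\pi\int\big[(1+t^2)|f|^2+|\dot f|^2\big]dt,
$$

$$
\|x\|^2=\delta\sum_j\big[(1+4\epsilon_j^2)|x_j|^2+|Dx_j|^2\big],
$$

$$
\|y\|_*=\sup_j|y_j|+\Big(2\delta\sum_j|Dy_j|^2\Big)^{1/2},
$$

where $Dx_j=(x_{j+1}-x_j)/2\delta$. Let $\|f\|_0$ be $\|f\|$ without the derivative term. Let $X$ be the Banach space of sequences with $\|x\|<\infty$ and $x_0=0$.

The Cauchy–Schwarz inequality gives $\int|f|\le\|f\|_0$ and $\sup|f|\le\|f\|$. Applied to a telescoping sum for $|x_j|^2$, it gives $\sup|x_j|\le\sqrt2\|x\|$. The product rule for $D$ then yields

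$$
\|xy\|\le\|x\|\,\|y\|_* .\tag{7}
$$

Applying a 1-Lipschitz map that fixes $0$ to each entry does not increase $\|x\|$.

Functions and sequences are linked by Parseval's identity. Suppose $v$ has period $P$ and $x_j=\int_0^Pv\,e^{2i\epsilon_jt}dt$. Then the sum defining $\|x\|^2$, extended over all $j\in\mathbb Z$, equals

$$
\pi\int_0^P\Big[\Big(1+\frac{\sin^2\delta t}{\delta^2}\Big)|v|^2+|\dot v|^2\Big]dt .\tag{8}
$$

We use this identity in both directions.

First, let $F$ be supported in an interval of length $2P$, and let $\hat F_j=\int Fe^{2i\epsilon_jt}dt$. The periodization $v=\sum_lF(t+lP)$ has at most two nonzero terms at almost every time, and $|\sin\delta t|/\delta\le|t+lP|$ for every $l$. Therefore

$$
\|\hat F\|\le\sqrt2\,\|F\|,\qquad\|\hat F\|_*\le3\|F\|_0 .\tag{9}
$$

Second, given $x\in X$, put $x_{-j}=x_j^*$ and define the real continuous pulse

$$
u_x(t)=\chi(t)\,\frac1P\sum_{j\in\mathbb Z}x_je^{-2i\epsilon_jt},\qquad\chi(t)=\max(1-|t|/P,\,0).\tag{10}
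$$

Since $\sum_l\chi(t+lP)=1$, we have $(\hat u_x)_j=x_j$. In particular, $u_x$ has zero area. The window obeys $|t|\chi\le|\sin\delta t|/\delta$ and $|\dot\chi|\le1/P\le1/2$. It follows that $\|u_x\|^2$ is at most twice expression (8), which here equals $2\|x\|^2$. Thus

$$
\|u_x\|\le2\|x\|.\tag{11}
$$

Next we bound the kernels. Regard $F_p$ as multilinear in its $p$ factors $f_1,\dots,f_p$. Eliminate any one variable $t_l$ in favor of $s$. Minkowski's inequality bounds the $L^2$ norm of $F_p$ by the $L^2$ norm of $f_l$ times the $L^1$ norms of the other factors.

The weight $s$ is handled by $|s|\le\sum_l|t_l|$. For odd $p$, a common shift of all the $t_l$ shifts $s$ by the same amount. Hence $\dot F_p$ is the sum of the $p$ kernels in which one factor is differentiated. We obtain

$$
\|F_p\|_0\le p\prod_l\|f_l\|\quad(\text{all }p),\qquad\|F_p\|\le p\prod_l\|f_l\|\quad(\text{odd }p).\tag{12}
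$$

When every factor is $q$ or $q^*$, the ordering of the remaining $p-1$ variables improves both bounds by a factor $1/(p-1)!$.

For the pulse $u_x$, write

$$A_j=1+a_j(x),\qquad B_j=-ix_j+b_j(x).$$

Then $a(0)=b(0)=0$, and $b_0(x)=0$ because the area vanishes. By Eq. (6), $a$ is the transform of $F_2+F_4+\cdots$, and $b$ is the transform of

$$-iu(e^{2iU}-1)+F_3+F_5+\cdots .$$

Multiplication by a function $y(t)$ increases $\|f\|$ by at most the factor $\sup|y|+\sup|\dot y|$. Also $|U|\le\|u\|$ and $|\dot U|\le\|u\|$. So on a small ball $\|u\|\le2\rho$, the term $u(e^{2iU}-1)$ has Lipschitz constant at most $C\rho$. By Eq. (12), changing one factor at a time, $F_p$ has Lipschitz constant at most $Cp^2(C\rho)^{p-1}$ in the corresponding norm. Summing over $p$ and using Eqs. (9) and (11), we find

$$
\|a(x)-a(x')\|_*+\|b(x)-b(x')\|\le C\rho\,\|x-x'\|\tag{13}
$$

whenever $\|x\|,\|x'\|\le\rho$ and $\rho$ is below an absolute constant.

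Define rotations and squeezings by

$$
R(\varphi)=\begin{pmatrix}e^{i\varphi}&0\\0&e^{-i\varphi}\end{pmatrix},\qquad\Lambda(\zeta)=\exp\begin{pmatrix}0&\zeta\\\zeta^*&0\end{pmatrix}.
$$

They obey

$$
\Lambda(e^{2i\varphi}\zeta)R(\varphi)=R(\varphi)\Lambda(\zeta).\tag{14}
$$

**Lemma 1.** *There are absolute constants $\eta,C_1>0$ with the following property. For each $\zeta\in X$ with $\|\zeta\|\le\eta$, some pulse $u_x$ with $\|x\|\le2\|\zeta\|$ gives*

$$S(\epsilon_j)=R(\varphi_j)\Lambda(\zeta_j)\ \text{ for all } j,\qquad\|\varphi\|_*\le C_1\|\zeta\|^2 .$$

*The pulse and $\varphi$ depend continuously on $\zeta$.*

*Proof.* Let $\beta_j=(\zeta_j/|\zeta_j|)\tanh|\zeta_j|$. This map is 1-Lipschitz, so $\beta\in X$ and $\|\beta\|\le\|\zeta\|$. The matrix $S$ has the required form, with $\varphi=\arg A$, exactly when $B=\beta A$. This is the fixed-point equation

$$
x=i\big[\beta\,(1+a(x))-b(x)\big].\tag{15}
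$$

Take $\rho=2\|\zeta\|$. By Eqs. (7) and (13), the right side maps the ball $\|x\|\le\rho$ of $X$ into the ball of radius $\|\zeta\|(1+C\rho^2)+C\rho^2$. Its Lipschitz constant is at most $C\rho(1+\|\zeta\|)$.

For small $\eta$ it is therefore a contraction of the ball into itself, and its fixed point is continuous in $\zeta$. Finally, $\|a\|_*\le C\rho^2$ and $\arg$ is Lipschitz near $1$, which bounds $\varphi$. ∎

Iterating Eq. (15) from $x=0$ constructs the pulse with geometric convergence.

***Exact Many-Body Echo.*** Each pulse also produces a rotation, which we do not control. In a large squeezing it would cause a large error if left uncorrected. We absorb it exactly by turning the axis of the next pulse.

**Lemma 2.** *Let $\xi\in X$ and $K\ge\max(2\|\xi\|/\eta,\ 8C_1\|\xi\|^2)$. There is a train of $K$ pulses, centered at successive multiples of $T_R$, with $|u|\le8\|\xi\|/K$ and*

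$$
S(\epsilon_j)=R(\Phi_j)\Lambda(\xi_j),\qquad\|\Phi\|_*\le4C_1\|\xi\|^2/K .\tag{16}
$$

*The phases $\Phi$ depend continuously on $\xi$.*

*Proof.* Shifting a pulse by a multiple of $T_R$ does not change its matrix. Suppose that $l<K$ pulses have produced $R(\Phi)\Lambda(l\xi/K)$, with

$$\|\Phi\|_*\le 4lC_1\|\xi\|^2/K^2\le\tfrac12 .$$

This holds for $l=0$. Choose $\zeta=e^{2i\Phi}\xi/K$. By Eq. (7),

$$\|\zeta\|\le(1+2\|\Phi\|_*)\|\xi\|/K\le2\|\xi\|/K\le\eta .$$

Lemma 1 supplies the next pulse, and Eq. (14) gives

$$
R(\varphi)\Lambda(\zeta)\,R(\Phi)\Lambda(l\xi/K)=R(\Phi+\varphi)\,\Lambda\big((l+1)\xi/K\big).
$$

Since $\|\varphi\|_*\le4C_1\|\xi\|^2/K^2$, the induction continues. The amplitude bound follows from $|u|\le\|u_x\|\le4\|\zeta\|$. ∎

*Proof of Theorem 1.* Write the matrix of the drive as $\Lambda(\xi_j)R(\alpha_j)$. Its entries $A_d,B_d$ determine

$$
\xi=\frac{A_dB_d}{2|A_dB_d|}\operatorname{arsinh}\big(2|A_dB_d|\big).
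$$

This is a 1-Lipschitz function of $A_dB_d$, and $\xi_0=0$ because the drive has zero area.

Let $Q=\|q\|$ for the drive, which is finite and independent of $L$. The factorial form of Eq. (12) sums to $G=Q(1+Q)e^Q$. Equations (7) and (9) then give

$$
\|\xi\|\le\|A_d\|_*\|B_d\|\le\sqrt2\,G(1+3G).\tag{17}
$$

This bound holds at any drive strength and does not involve $L$. Apply Lemma 2 to $-\xi$. The full evolution is

$$
R(\Phi_j)\Lambda(-\xi_j)\Lambda(\xi_j)R(\alpha_j)=R(\Phi_j+\alpha_j),\tag{18}
$$

so $B(\epsilon_j)=0$ for every $j$.

For a smaller box, choose $P/2$ as the unit of time and start the train after the drive ends. If the drive lasts longer than $2P$, its periodization has more than two terms. This only enlarges the finite constants in Eq. (17).

It remains to remove the phases on a finite set $J$ of levels. We use the fact that squeezings along different axes compose to include a rotation:

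$$
\Lambda(is)\Lambda(1)=\Lambda(\sigma(s))R(\vartheta(s)),\qquad\vartheta(s)=\arctan(\tanh s\,\tanh1).
$$

Here $\sigma(s)$ is continuous, and $\vartheta$ is the argument of the upper left entry.

Given $s\in[-1,1]^J$, apply three trains from Lemma 2. Their targets vanish outside $J$, and on $J$ they are

$$1,\qquad is_je^{2i\Phi_j},\qquad-\sigma(s_j)e^{2i(\Phi_j+\Phi_j')},$$

where $\Phi,\Phi',\Phi''$ are the phases of the three trains. By Eq. (14), this cycle is a pure rotation for every mode. On $J$ its angle is

$$\vartheta(s_j)+\Phi_j+\Phi_j'+\Phi_j''.$$

The targets have norms bounded uniformly in $s$ and $K$. For large $K$, Eq. (16) therefore makes $|\Phi_j+\Phi'_j+\Phi''_j|<0.1$, and these phases are continuous in $s$.

The Poincaré–Miranda theorem [15] states that a continuous map $[-1,1]^J\to\mathbb R^J$ has a zero if each component $j$ is negative on the face $s_j=-1$ and positive on the face $s_j=1$. Since $\vartheta(1)=-\vartheta(-1)>0.5$, one cycle realizes any prescribed angles in $[-0.4,0.4]^J$. Eight cycles cancel any phases modulo $2\pi$. ∎

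To lowest order, Eq. (15) gives $x=-\hat u_d/K$. The protocol thus starts from the sign flip of Ref. [2], delayed by whole Talbot times. Equations (14) and (15) correct it to all orders for all modes.

***Infinite Volume Case.*** When $L\to\infty$ at fixed protocol, the levels fill a continuum. Causality then prevents even an approximate echo.

*Proof of Theorem 2.* Put $t=0$ at the end of the drive, and let $A_e,B_e$ describe the later modulation. Then $A=A_eA_d+B_eB_d^*$. With $h_d=B_d^*/A_d$ and $h_e=-B_e/A_e$,

$$
\frac{1+N_d}{1+N}=\frac{1-|h_e|^2}{|1-h_dh_e|^2}\le\operatorname{Re}\frac{1+h_dh_e}{1-h_dh_e}.\tag{19}
$$

By Eq. (3), the ratio $h=e^{2i\epsilon t}S_{21}/S_{11}$ obeys

$$
\dot h=2i\epsilon h+iu(1+h)^2 .\tag{20}
$$

It starts at zero and equals $h_d$ at $t=0$. Now differentiate the propagator of the later stage with respect to its initial time. This shows that $h_e$ is also the value at $t=0$ of a solution of Eq. (20) starting at zero, with the later modulation $u(t)$ replaced by $u(-t)$.

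We use Eq. (20) to continue both functions to $\epsilon=E+iy$ with $y\ge0$. There

$$
\frac{d|h|^2}{dt}=-4y|h|^2+2u(1-|h|^2)\operatorname{Im}h ,
$$

and so, inside the unit disk,

$$
\frac{d|h|}{dt}\le-2y|h|+|u|(1-|h|^2).\tag{21}
$$

It follows that $|h|\le\tanh\int|u|\,dt<1$. Thus $h_d$ and $h_e$ are analytic in the upper half-plane, and the right side of Eq. (19) is a bounded harmonic function.

During the drive $|u|\le\kappa$. Equation (21) therefore also gives $|h_d|\le h_*$, where $h_*\in(0,1)$ solves $2yh_*=\kappa(1-h_*^2)$. Poisson's formula yields

$$
\int_{-\infty}^{\infty}\frac{d\epsilon}{\pi}\,\frac{y}{(\epsilon-E)^2+y^2}\,\frac{1+N_d}{1+N}\le\frac{1+h_*}{1-h_*}=\frac{\kappa+\sqrt{\kappa^2+y^2}}{y}.\tag{22}
$$

Take $E$ at the center of $I$ and $y=w$. The integrand is positive everywhere, and the Poisson kernel is at least $4/(5\pi w)$ on $I$. Since $w\ge\kappa$, Eq. (4) follows. ∎

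No property of the later modulation survives in Eq. (22). Writing $\langle\cdot\rangle$ for the average over $I$, the Cauchy–Schwarz inequality turns Eq. (4) into

$$
\langle1+N\rangle\ge\frac{1}{9.5}\,\big\langle\sqrt{1+N_d}\,\big\rangle^2 .\tag{23}
$$

For the drive of Ref. [3] at small $\gamma$, take $I$ to be the resonance band $|\epsilon-\omega/2|\le\kappa/2$. Inside it, $N_d$ grows exponentially with the duration of the drive. By Eq. (23), so does the occupation left by the best possible echo.

Equation (4) also shows that $1+N$ can be reduced by a factor $\Gamma$ on at most a fraction $9.5/\Gamma$ of the band. The narrow bandwidth of earlier echoes is therefore unavoidable in infinite volume. Theorem 1 is consistent with this, because the levels of a box form a set of measure zero.

***Echo Time.*** An exact echo must place a zero of $B$ on every level, and this takes time.

*Proof of Theorem 3.* If $N<1$ throughout $I$, the left side of Eq. (4) would exceed $(1+18)/2=9.5$. Hence $|B(\epsilon_*)|\ge1$ at some $\epsilon_*\in I$.

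Move the origin of time to the middle of the protocol, which changes $B$ only by a phase for real $\epsilon$. The odd kernels in Eq. (6) then lie in $|s|\le T/2$. So $B$ is an entire function with

$$
|B(\epsilon)|\le\exp\big(T|\operatorname{Im}\epsilon|+\bar uT\big).
$$

Apply Jensen's formula on the circle of radius $ew$ about $\epsilon_*$. Each of the $M$ zeros lies within distance $w$ of $\epsilon_*$, and so contributes at least $1$. Therefore

$$
M\le\frac{2e}{\pi}wT+\bar uT\le(2w+\bar u)T .\qquad∎
$$

In three dimensions, Legendre's theorem says that every positive integer congruent to $1,2,3,5$ or $6$ modulo $8$ is a sum of three squares. A window of positive energies in a large box thus contains $M\ge w/2\delta=wT_R/4\pi$ levels. Under the hypothesis of Theorem 3, every exact echo obeys

$$
T\ge\frac{w}{4\pi(2w+\bar u)}\,T_R .\tag{24}
$$

Protocol (1) takes the time $(K+1)T_R$, with $K$ independent of $L$. The shortest exact echo with bounded interaction therefore scales as $L^2$.

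***Outlook.*** We have determined when the interaction alone can undo the excitation of a uniform condensate. In a periodic box it can do so exactly, for every mode and any drive. In infinite volume it gains at most a constant factor over the resonance band. In three dimensions the time needed is set by the Talbot time, up to a factor independent of the volume.

These results concern the Bogoliubov Hamiltonian (2). Only the product $gn_0$ enters it, so a time-dependent condensate density can be accommodated by setting $g=u/n_0(t)$. Interactions between quasi-particles are not included, and they will limit the useful number of Talbot times. We have not optimized $K_0$, and the number of pulses needed to remove the phases depends on the chosen modes and on the box. The harmonic trap studied numerically in Ref. [3] couples different modes and remains open.

References [3, 4] suggest using an imperfect echo to measure quasi-particle interactions. An all-mode echo suits that purpose, since for an ideal control it leaves no Bogoliubov background to subtract from the total number of excited atoms.
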